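\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vect}[2]{\big[{#1};{#2}\big]}
\renewcommand{\hat}{\widehat}

\title[The septuple product and the Rogers--Ramanujan identities]
{A short proof of the correspondence between the septuple product
and the Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pascadi showed that the two theta functions in the septuple product identity are
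proportional, with an explicit common ratio, to the two canonical solutions of
$F(x)=(qx^2-x)F(qx)$. We give a short proof whose only $q$-series input is
Jacobi's triple product identity. We remove the linear factors from the
denominators of two theta quotients one at a time, and follow two Laurent
coefficients of each. Two sign changes force both pairs of coefficients to obey
the same recurrence, and the pairs have the same limit. The Rogers--Ramanujan
identities are not assumed, and follow as an application.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $0<|q|<1$ and $x=e^{2\pi i z}$; functions of $z$ with period $1$ are
treated as functions of $x\in\C^\times$. In the notation of \cite{Pas}, let
$(x;q)_n:=\prod_{j=0}^{n-1}(1-q^jx)$, $(x;q):=\prod_{j\ge0}(1-q^jx)$ and
$\la x;q\ra:=(x;q)(q/x;q)$. Jacobi's triple product identity
\cite[(II.28)]{GR} is
\begin{equation}\label{eq:triple}
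  (q;q)\la x;q\ra=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n .
\end{equation}
Longer products are expanded in terms of the theta series
\[
  \vect{\alpha x^d}{k}:=\sum_{n\in\Z}\alpha^nq^{d\binom n2+kn}x^{dn+k}
  \qquad(\alpha\in\C^\times,\ d\ge1,\ k\in\Z).
\]
For example, Hirschhorn's septuple product identity, in the form
\cite[(1.3)]{Pas}, is
\begin{equation}\label{eq:septuple}
  (q;q)\la x;q\ra\la x^2;q\ra
  =\frac{\vect{-qx^5}{0}+\vect{-qx^5}{3}}{\la q;q^5\ra}
  -\frac{\vect{-qx^5}{1}+\vect{-qx^5}{2}}{\la q^2;q^5\ra}.
\end{equation}
The same two denominators appear in the Rogers--Ramanujan identities \cite{Rog},
\begin{equation}\label{eq:rr}
  \sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{\la q;q^5\ra},
  \qquad\qquad
  \sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{\la q^2;q^5\ra}.
\end{equation}
Pascadi accounted for this by studying the functions $F$ which are holomorphic in
$|x|>1$ (that is, in $\operatorname{Im}z<0$) and satisfy
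\begin{equation}\label{eq:feq}
  F(x)=(qx^2-x)F(qx)\qquad\text{for }|qx|>1 .
\end{equation}
The \emph{canonical basis vectors} $\vect{qx^2-x}{0}$ and $\vect{qx^2-x}{1}$ are
the solutions whose Laurent coefficients of $(x^0,x^1)$ are $(1,0)$ and $(0,1)$
respectively. The main theorem of \cite{Pas} is the following.

\begin{theorem}[Proportionality of canonical bases {\cite[Theorem 1.3]{Pas}}]
\label{thm:main}
The functions $\vect{qx^2-x}{0}$ and $\vect{qx^2-x}{1}$ exist, are unique, and
continue meromorphically to $\C^\times$, where
\[
  -\frac{\la x^2;q\ra}{(qx;q)}
  \ =\ \frac{\vect{-qx^5}{1}+\vect{-qx^5}{2}}{\vect{qx^2-x}{0}}
  \ =\ \frac{\vect{-qx^5}{0}+\vect{-qx^5}{3}}{\vect{qx^2-x}{1}} .
\]
\end{theorem}

Two proofs are given in \cite[\S5]{Pas}. Both begin by converting the theorem into
a $2\times2$ matrix identity, using explicit series for the basis vectors, a
multiplication formula for theta series, and the quintuple product identity. The
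first then evaluates at $x=\pm1$, and needs \eqref{eq:rr} together with Watson's
relations among fifth-order mock theta functions \cite{Wat}. The second passes
through four identities from Slater's list \cite{Sla}, which are in turn derived
from two identities of Rogers.

A third route comes from earlier work of Schlosser. By
\cite[Corollary 3.18]{Pas}, after reindexing,
\[
  \vect{qx^2-x}{k}=\sum_{n\in\Z}q^{n^2+kn}x^{-2n-k}\,
  \frac{(q^{n+1}/x;q)}{(1/x;q)}\qquad(k=0,1),
\]
and with this formula Theorem~\ref{thm:main} becomes the pair of bilateral
Rogers--Ramanujan identities in \cite[Theorem 2.1]{Sch}. Schlosser obtains these
by specializing Bailey's transformation of a ${}_2\psi_2$ series into a
very-well-poised ${}_6\psi_8$ series \cite{Bai}, which is a bilateral version of
Watson's transformation. The remarks after his theorem also record a partial
evaluation by Andrews, and a referee's sketch of a verification that assumes
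\eqref{eq:rr}.

In this paper we prove Theorem~\ref{thm:main} from \eqref{eq:triple} alone, by
comparing Laurent coefficients. We need no series for the basis vectors, no
hypergeometric transformation, and no identity of Rogers--Ramanujan type. The
argument also supplies the existence of the basis vectors, and a few more lines
give the identities that motivated the theorem.

\begin{corollary}[Rogers--Ramanujan and septuple identities]\label{cor:rr}
The identities \eqref{eq:rr} and \eqref{eq:septuple} hold.
\end{corollary}

\begin{remark}
Short proofs of the one-variable identities \eqref{eq:rr} are known; see Bressoud
\cite{Bre} and Rosengren \cite{Ros}. Theorem~\ref{thm:main} contains more
information, and Corollary~\ref{cor:rr} uses only one linear combination of its
two equalities.
\end{remark}

\section{Overview and Notation}

\subsection{Methods}
If $T$ is a combination of $\vect{qx^2}{0}$ and $\vect{qx^2}{1}$, then
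$F=T/(1/x;q)$ solves \eqref{eq:feq}, and $G=-F\la x^2;q\ra/(qx;q)$ is a
combination of the two numerators in Theorem~\ref{thm:main}. This much follows
from functional equations. The difficulty is to show that the coefficients of
$(x^0,x^1)$ in $F$ equal those of $(x^2,x^3)$ in $G$. We remove the linear factors
of the denominators one by one, alternating between $(1/x;q)$ and $(qx;q)$ in the
case of $G$. At each step a reflection, $x\mapsto1/x$ or $x\mapsto1/(qx)$, kills
the coefficient of $x^1$ or of $x^4$. The two coefficients in between therefore
evolve on their own, and they do so exactly as those of $F$ do.

Identifying two objects through a shared $q$-difference equation is the strategy
of Rogers and Ramanujan \cite{RR}. The passage from $T$ to $F$ is from
\cite[\S3.1]{Pas}. So is the idea of interpolating on the side of $F$
\cite[Lemma 5.10]{Pas}, and our matrix $M$ is the transpose of the infinite
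product in \cite[Corollary 5.12]{Pas} at $y=1$. On the side of $G$, we were guided
by constant terms of theta functions against $q$-Hermite polynomials with the
weight $\la x^2;q\ra$. These go back to Rogers \cite{Rog} (see also \cite{GIS}),
and the equality of coefficients proved below can be viewed as a generating
function form of a rank-one evaluation found in Cherednik and Feigin \cite{CF}.
What appears to be new is the direct proof of the recurrence for $G$ by the two
reflections, and its use for Theorem~\ref{thm:main}. No result from these papers
is used in our proofs.

\subsection{Layout of paper}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:applications} deduces Corollary~\ref{cor:rr} and, for
completeness, verifies the easier companion theorem of \cite{Pas} on the octuple
product.

\subsection{Notation}
If $\Psi$ is holomorphic in $|x|>1$, we write $\hat\Psi(n)$ for the coefficient of
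$x^n$ in its Laurent expansion there. The product $\la y;q\ra$ vanishes at the
integer powers of $q$, and its definition gives
\begin{equation}\label{eq:theta}
  \la y;q\ra=\la q/y;q\ra=-y\la 1/y;q\ra=-y\la qy;q\ra .
\end{equation}
If $\Psi$ is holomorphic in $\C^\times$, then $\Psi(x)=\alpha x^d\Psi(qx)$ is
equivalent to $\hat\Psi(n+d)=\alpha q^n\hat\Psi(n)$ for all $n$. Hence, for
$d\ge1$,
\begin{equation}\label{eq:basis}
  \Psi(x)=\alpha x^d\Psi(qx)
  \qquad\Longleftrightarrow\qquad
  \Psi=\sum_{k=0}^{d-1}\hat\Psi(k)\vect{\alpha x^d}{k}.
\end{equation}

\section{Two sequences of theta quotients and proof of the main theorem}
\label{sec:proof}

\subsection{A common recurrence and a common limit}
Given $a,b\in\C$, let
\begin{equation}\label{eq:T}
  T(x):=a\sum_{n\in\Z}q^{n^2}x^{2n}+b\sum_{n\in\Z}q^{n^2+n}x^{2n+1},
  \qquad\text{so that}\qquad
  T(x)=T(1/x)=qx^2T(qx).
\end{equation}
For $m\ge0$, define
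\[
  F_m(x):=\frac{T(x)}{(q^m/x;q)},\qquad
  G_m(x):=\frac{-\la x^2;q\ra\,T(x)}{(q^m/x;q)(q^{m+1}x;q)},\qquad
  H_m(x):=(1-q^m/x)\,G_m(x).
\]
Then $F_m$ is holomorphic in $|x|>1$. The functions $G_m$ and $H_m$ are
holomorphic in $\C^\times$, because the denominator of $G_m$ has only simple
zeros, at integer powers of $q$, where $\la x^2;q\ra$ vanishes too.

\begin{lemma}[Two vanishing coefficients]\label{lem:vanish}
For all $m\ge0$, one has $\hat H_m(1)=\hat G_m(4)=0$.
\end{lemma}

\begin{proof}
The substitution $x\mapsto1/x$ fixes $T$ and the denominator
$(q^{m+1}/x;q)(q^{m+1}x;q)$ of $H_m$, and by \eqref{eq:theta} it negates
$x^{-1}\la x^2;q\ra$. So it negates $x^{-1}H_m$.

The substitution $x\mapsto1/(qx)$ fixes $x^{-1}T$ by \eqref{eq:T}, and swaps the
two factors in the denominator of $G_m$. By \eqref{eq:theta}, it sends
$x^{-3}\la x^2;q\ra$ to $q^3x^3\la q^3x^2;q\ra=-x^{-3}\la x^2;q\ra$. So it negates
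$x^{-4}G_m$.

Both substitutions preserve constant terms, so the constant terms of $x^{-1}H_m$
and $x^{-4}G_m$ are zero.
\end{proof}

\begin{lemma}[Common recurrence]\label{lem:recurrence}
Each of the sequences $\big(\hat F_m(0),\hat F_m(1)\big)$ and
$\big(\hat G_m(2),\hat G_m(3)\big)$ is a solution $(u_m,v_m)$ of
\begin{equation}\label{eq:rec}
  u_{m+1}=u_m-q^mv_m,\qquad\qquad v_{m+1}=v_m-q^{m+1}u_{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $F_m$ and \eqref{eq:T},
\begin{equation}\label{eq:F}
  F_{m+1}(x)=(1-q^m/x)F_m(x),\qquad\qquad F_m(x)=qx^2F_{m+1}(qx).
\end{equation}
The first relation gives $\hat F_{m+1}(n)=\hat F_m(n)-q^m\hat F_m(n+1)$, and the
second gives $\hat F_m(2)=q\hat F_{m+1}(0)$. Taking $n=0$ and $n=1$ yields
\eqref{eq:rec}.

For the other sequence, use $H_m=(1-q^m/x)G_m$ and $G_{m+1}=(1-q^{m+1}x)H_m$. By
Lemma~\ref{lem:vanish}, these give
\begin{align*}
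  \hat H_m(2)&=\hat G_m(2)-q^m\hat G_m(3), &
  \hat H_m(3)&=\hat G_m(3),\\
  \hat G_{m+1}(2)&=\hat H_m(2), &
  \hat G_{m+1}(3)&=\hat H_m(3)-q^{m+1}\hat H_m(2),
\end{align*}
which is again \eqref{eq:rec}.
\end{proof}

\begin{lemma}[Common limit]\label{lem:limit}
Both sequences in Lemma~\ref{lem:recurrence} tend to $(a,b)$.
\end{lemma}

\begin{proof}
Uniformly on $|x|=2$, we have $F_m\to T$ and $G_m\to-\la x^2;q\ra T$. This settles
the first sequence, since $(\hat T(0),\hat T(1))=(a,b)$. For the second,
\eqref{eq:triple} with $n\mapsto1-n$ gives
\begin{equation}\label{eq:weight}
  -(q;q)\la x^2;q\ra=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^{2-2n}.
\end{equation}
Let $k\in\{0,1\}$. Since $\hat T(2n+k)=q^{n^2+kn}\hat T(k)$, the coefficient of
$x^{2+k}$ in $-\la x^2;q\ra T$ is
\[
  \frac{\hat T(k)}{(q;q)}\sum_{n\in\Z}(-1)^nq^{3\binom n2+(k+1)n}
  =\hat T(k)\,\frac{(q^3;q^3)\la q^{k+1};q^3\ra}{(q;q)}=\hat T(k),
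\]
by \eqref{eq:triple} in base $q^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The recurrence \eqref{eq:rec} multiplies the column vector
$(u_m,v_m)^{\mathsf T}$ by
\[
  M_m:=\begin{pmatrix}1&0\\-q^{m+1}&1\end{pmatrix}
       \begin{pmatrix}1&-q^m\\0&1\end{pmatrix}=I+O(|q|^m).
\]
As $\sum_m|q|^m<\infty$, the products $M_m\cdots M_1M_0$ converge to a matrix $M$.
It has determinant $1$ and does not depend on $a,b$. Lemmas~\ref{lem:recurrence}
and~\ref{lem:limit} now give
\begin{equation}\label{eq:match}
  \begin{pmatrix}\hat F_0(0)\\[2pt] \hat F_0(1)\end{pmatrix}
  =M^{-1}\begin{pmatrix}a\\[2pt] b\end{pmatrix}
  =\begin{pmatrix}\hat G_0(2)\\[2pt] \hat G_0(3)\end{pmatrix}.
\end{equation}

Next, \eqref{eq:theta} shows that
$G_0=x\cdot\la x^2;q\ra\cdot T\cdot\la x;q\ra^{-1}$. For these four factors, the
ratios $\Psi(x)/\Psi(1/x)$ are $x^2,\,-x^2,\,1,\,-x^{-1}$, and the ratios
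$\Psi(x)/\Psi(qx)$ are $q^{-1},\,qx^4,\,qx^2,\,-x^{-1}$. Thus
\[
  G_0(x)=x^3G_0(1/x)=-qx^5G_0(qx).
\]
The first equality gives $\hat G_0(1)=\hat G_0(2)$ and $\hat G_0(0)=\hat G_0(3)$,
while $\hat G_0(4)=0$ by Lemma~\ref{lem:vanish}. Hence, by \eqref{eq:basis} and
\eqref{eq:match},
\begin{equation}\label{eq:final}
  -\frac{\la x^2;q\ra}{(qx;q)}\,F_0=G_0
  =\hat F_0(0)\Big(\vect{-qx^5}{1}+\vect{-qx^5}{2}\Big)
  +\hat F_0(1)\Big(\vect{-qx^5}{0}+\vect{-qx^5}{3}\Big).
\end{equation}

Finally, $F_0$ is meromorphic in $\C^\times$, and it solves \eqref{eq:feq} by
\eqref{eq:F} with $m=0$. Taking $(a,b)^{\mathsf T}$ to be the first or the second
column of $M$ makes $(\hat F_0(0),\hat F_0(1))$ equal to $(1,0)$ or $(0,1)$, so
both canonical basis vectors exist. They are unique because \eqref{eq:feq} says
that $\hat F(n)=q^{n-1}\big(\hat F(n-2)-\hat F(n-1)\big)$, which determines all
coefficients from two consecutive ones. For these two choices of $(a,b)$, dividing
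\eqref{eq:final} by $F_0$ gives the two equalities of the theorem. \qed

\section{The Rogers--Ramanujan identities and the octuple companion}
\label{sec:applications}

This section also uses Euler's expansions \cite[(II.1), (II.2)]{GR}, the second of
which requires $|y|<1$:
\begin{equation}\label{eq:euler}
  (y;q)=\sum_{n\ge0}\frac{q^{\binom n2}(-y)^n}{(q;q)_n},
  \qquad\qquad
  \frac1{(y;q)}=\sum_{n\ge0}\frac{y^n}{(q;q)_n}.
\end{equation}

\subsection{Proof of Corollary~\ref{cor:rr}}
The function $T=(q;q)\la x;q\ra\la1/x;q\ra$ satisfies $T(x)=qx^2T(qx)$, so it has
the form \eqref{eq:T} by \eqref{eq:basis}. For this choice,
\[
  F_0=(q;q)\la x;q\ra(qx;q),\qquad\qquad G_0=-(q;q)\la x;q\ra\la x^2;q\ra .
\]
Expanding with \eqref{eq:triple}, \eqref{eq:euler} and \eqref{eq:weight}, we find
for $k\in\{0,1\}$ that
\begin{align*}
  (-1)^k\hat F_0(k)&=\sum_{n\ge0}\frac{q^{n^2+(1-k)n}}{(q;q)_n},\\
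  (-1)^k\hat G_0(2+k)&=\frac1{(q;q)}\sum_{n\in\Z}(-1)^nq^{5\binom n2+(2k+1)n}
  =\frac{(q^5;q^5)\la q^{2k+1};q^5\ra}{(q;q)}=\frac1{\la q^{2-k};q^5\ra}.
\end{align*}
So \eqref{eq:match} becomes \eqref{eq:rr}, and then \eqref{eq:final} becomes
\eqref{eq:septuple}. \qed

\subsection{The octuple companion}
Define $\vect{qx^2-q^{-1}}{k}$ for $k\in\{0,1\}$ as before, with $qx^2-q^{-1}$ in
place of $qx^2-x$ in \eqref{eq:feq}. Here the basis vectors are infinite products,
as observed in \cite[Corollary 3.16]{Pas}, so a direct check suffices.

\begin{proposition}[Octuple proportionality {\cite[Theorem 1.4]{Pas}}]
As meromorphic functions on $\C^\times$,
\[
  -\frac{(-1/x;q)\la x;q\ra\la qx^2;q^2\ra}{(q;q^2)(qx;q)}
  =\frac{\vect{-qx^4}{1}}{\vect{qx^2-q^{-1}}{0}}
  =\frac{\vect{-qx^4}{0}+\vect{-qx^4}{2}}{\vect{qx^2-q^{-1}}{1}} .
\]
\end{proposition}

\begin{proof}
The functional equation now reads $(1+q^{n-1})\hat F(n)=q^{n-1}\hat F(n-2)$, so a
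solution is determined by $\hat F(0)$ and $\hat F(1)$. The function
$\vect{qx^2}{k}/(x^{-2};q^2)$ is a solution with the same parity as $k$. By
\eqref{eq:euler}, its coefficient of $x^k$ is
$\sum_{n\ge0}q^{n^2+kn}/(q^2;q^2)_n=(-q^{k+1};q^2)$. Hence, by \eqref{eq:triple},
\[
  \vect{qx^2-q^{-1}}{k}
  =\frac{x^k(q^2;q^2)\la-q^{k+1}x^2;q^2\ra}{(-q^{k+1};q^2)(x^{-2};q^2)} .
\]
The left-hand side of the proposition equals
$x(x^{-2};q^2)\la qx^2;q^2\ra/(q;q^2)$. Multiplying it by the last display, and
using $(q;q^2)(-q;q)=1$, gives $x(q^4;q^4)\la q^2x^4;q^4\ra$ for $k=0$ and
$(-q;-q)\la-x^2;-q\ra$ for $k=1$. By \eqref{eq:triple} in bases $q^4$ and $-q$,
these are $\vect{-qx^4}{1}$ and
$\sum_{n\in\Z}(-q)^{\binom n2}x^{2n}=\vect{-qx^4}{0}+\vect{-qx^4}{2}$.
\end{proof}

\end{document}
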